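\documentclass{llncs}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill \qed \end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{A tight Menger theorem for length-bounded paths and cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that if a graph has at most $k$ internally disjoint paths of length at most $L$ between two nonadjacent vertices, then all such paths can be destroyed by deleting at most $k\lfloor (L+1)/3\rfloor$ other vertices.
The bound is attained for every $k$ and $L$.
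This determines the ratio studied in 1978 by Lovász, Neumann-Lara and Plummer, who proved the upper bound $k\lfloor L/2\rfloor$.

For edge-disjoint paths and edge cuts we obtain the bound $k\lfloor (L+2)/3\rfloor$, which is attained as well.
Both results also hold in directed graphs.
The proof uses Brouwer's fixed point theorem in place of linear programming duality.

\medskip\noindent
{\bf Keywords:} length-bounded cuts, disjoint paths, Menger's theorem, fixed points
\end{abstract}

\section{Introduction}

The theory of disjoint paths and cuts goes back to the 1927 theorem of Menger~\cite{menger}: the largest number of internally disjoint paths between two nonadjacent vertices equals the smallest number of vertices separating them.
In a communication network, often only the short paths are of any use.
For short paths the equality fails, and we determine by how much.

\paragraph{Length-bounded paths and cuts}
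Let $G=(V,E)$ be a finite graph, directed or undirected, with a source $s$ and a sink $t\ne s$, and with no edge from $s$ to $t$.
The remaining vertices are called {\it inner}.
The length of a path is the number of its edges, and an {\it $L$-path} is a path from $s$ to $t$ of length at most $L$.
An {\it $L$-cut} is a set of inner vertices that meets every $L$-path.
We write $\nu_L(G)$ for the maximum number of internally disjoint $L$-paths and $\tau_L(G)$ for the minimum size of an $L$-cut.
Clearly $\nu_L(G)\le\tau_L(G)$.

The opposite direction is the subject of the following problem.

\medskip
\begin{tabular}{lp{9cm}}
PROBLEM: & {\sc Length-Bounded Menger Ratio}~\cite{lnp}\\
{\it Given}: & an integer $L\ge 2$\\
Goal: & determine $r(L)=\sup \tau_L(G)/\nu_L(G)$, taken over all $G,s,t$ with at least one $L$-path
\end{tabular}
\medskip

Adámek and Koubek~\cite{adamek} observed that a bound on the length of paths breaks the duality of flows and cuts.
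The ratio $r(L)$ was introduced, for undirected graphs, by Lovász, Neumann-Lara and Plummer~\cite{lnp}.
They proved that $r(L)=1$ for $L\le 4$ and that $r(L)\le\lfloor L/2\rfloor$ in general.
They also gave a lower bound of order $\sqrt L$ and conjectured that it is the true value.
Boyles and Exoo~\cite{boyles} refuted the conjecture by graphs with ratio about $L/4$.
A construction with ratio about $L/3$ is, to the best of our knowledge, due to Chung~\cite{chung}.
We know of no improvement of the upper bound for any $L\ge5$.

Pyber and Tuza~\cite{pyber} and Galil and Yu~\cite{galil} studied a different relaxation, in which the number of paths is preserved and their length is allowed to grow.
On the algorithmic side, Itai et al.~\cite{itai} proved that computing $\nu_L$ is $\mathsf{NP}$-hard for $L\ge 5$.
Baier et al.~\cite{baier} proved the same for $\tau_L$ and compared cuts with fractional flows.
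Chlamtáč and Kolman~\cite{chlamtac} approximated $\tau_L$ within a factor better than $L/2$.
Their guarantee is relative to the optimal cut, and so it gives no bound on $r(L)$.

\paragraph{Our Contribution}
Our main result is an upper bound that closes the gap for every $L$.

\begin{theorem}\label{thm:main}
Let $G$ be a directed or undirected graph with no edge from $s$ to $t$. Then for every $L\ge2$,
\[
\tau_L(G)\le\left\lfloor\frac{L+1}{3}\right\rfloor\cdot\nu_L(G).
\]
\end{theorem}

\begin{theorem}\label{thm:tight}
For every $L\ge 2$ and $k\ge1$ there is a simple undirected graph $G$ with $\nu_L(G)=k$ and $\tau_L(G)=k\lfloor (L+1)/3\rfloor$.
\end{theorem}

We claim no novelty for the examples behind Theorem~\ref{thm:tight}. We include them so that the exact value of $r(L)$ can be checked from this paper alone.

\begin{corollary}\label{cor:ratio}
For every $L\ge2$ we have $r(L)=\lfloor (L+1)/3\rfloor$.
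\end{corollary}

\begin{corollary}\label{cor:menger}
Let $k,L\ge2$ and let $G$ have no edge from $s$ to $t$. Suppose that an $L$-path survives every deletion of at most $(k-1)\lfloor (L+1)/3\rfloor$ inner vertices. Then $G$ has $k$ internally disjoint $L$-paths. No smaller number of vertices gives this conclusion.
\end{corollary}

\begin{proof}
The assumption says that $\tau_L(G)>(k-1)\lfloor (L+1)/3\rfloor$, so $\nu_L(G)>k-1$ by Theorem~\ref{thm:main}. The last claim is Theorem~\ref{thm:tight} for $k-1$.
\end{proof}

\paragraph{One half versus one third}
The factor $L/2$ can be read off the duality for minimum cost flows~\cite{ford}.
A dual solution gives each vertex $v$ an interval $[a_v,b_v]\subseteq[0,L+1]$ with integer ends, so that $a_v\le b_u+1$ for every arc $uv$.
The vertices with $a_v<b_v$ form an $L$-cut, and they lie on disjoint $L$-paths along which these inequalities are tight.
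On such a path, each cut vertex uses up at least two units of the range, one for its interval and one for the next arc.

We keep the intervals, but we also mark a point in each of them, called the anchor.
For every arc we require that the anchor advances by at most one {\it or} that $a_v\le b_u$.
This condition is not convex, so linear programming duality does not apply.
Still, a fixed point argument gives intervals and a flow that satisfy complementary slackness.
With suitable anchors, it then suffices to cut once in every three units.

Fixed points and variational inequalities are a standard way to obtain traffic equilibria, see Smith~\cite{smith} and Dafermos~\cite{dafermos}.
Topological arguments were used to bound covering numbers by packing numbers by Tardos~\cite{tardos} and Kaiser~\cite{kaiser}, for families of $d$-intervals.

\paragraph{Edge-disjoint paths}
The edge version of the problem was taken up by Exoo~\cite{exoo} and by Niepel and Šafaříková~\cite{niepel}.
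Here we allow parallel edges and edges from $s$ to $t$.
An {\it edge $L$-cut} is a set of edges that contains an edge of every $L$-path.
Let $\tau'_L(G)$ be the minimum size of an edge $L$-cut and let $\nu'_L(G)$ be the maximum number of edge-disjoint $L$-paths.

\begin{theorem}\label{thm:edge}
Let $G$ be a directed or undirected multigraph. Then for every $L\ge1$,
\[
\tau'_L(G)\le\left\lfloor\frac{L+2}{3}\right\rfloor\cdot\nu'_L(G).
\]
For every $L\ge1$ and $k\ge 1$, equality holds for some undirected $G$ with $\nu'_L(G)=k$.
\end{theorem}

Suppose that the edges have positive integer capacities. An {\it integral $L$-bounded flow} of value $k$ is a collection of $k$ not necessarily distinct $L$-paths that uses no edge more often than its capacity allows.

\begin{corollary}\label{cor:flow}
The minimum capacity of an edge $L$-cut is at most $\lfloor (L+2)/3\rfloor$ times the maximum value of an integral $L$-bounded flow.
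\end{corollary}

\begin{proof}
Replace each edge by as many parallel copies as its capacity and apply Theorem~\ref{thm:edge}.
Edge-disjoint $L$-paths in the new graph give an integral $L$-bounded flow in the old one.
Given an edge $L$-cut $C$ of the new graph, the edges with all their copies in $C$ form an edge $L$-cut of the old graph, of capacity at most $|C|$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section we fix the notation for networks and flows.
Section~\ref{sec:fixed} then gives the form of Brouwer's theorem that we use.

\paragraph{Networks}
A {\it network} is a directed graph $G=(V,E)$ with a source $s$ and a sink $t$ that has no loops, no parallel arcs, no arc entering $s$, no arc leaving $t$, and no arc $st$.
We denote its set of inner vertices by $U$.

It is enough to prove Theorem~\ref{thm:main} for networks.
Indeed, we may replace each undirected edge by two opposite arcs, and then discard loops, repeated arcs, arcs entering $s$ and arcs leaving $t$.
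None of this changes the vertex sequences of the $L$-paths.

\begin{definition}[Flow]
A {\em flow} in a network is a function $f\colon E\to\R_{\ge0}$ such that at every inner vertex $v$ the sum of $f$ over the entering arcs equals the sum over the leaving arcs, and this sum is at most $1$.
We denote this sum by $\load(v)$.
The {\em value} $|f|$ is the sum of $f$ over the arcs leaving $s$.
The {\em support} of $f$ is the graph on $V$ formed by the arcs $e$ with $f(e)>0$.
\end{definition}

The definition puts no bound on lengths.
A flow with acyclic support decomposes into paths~\cite{ford}. That is, the $s$--$t$ paths $P$ of the support have weights $w_P\ge0$ such that
\begin{equation}\label{eq:decomposition}
|f|=\sum_P w_P\qquad\text{and}\qquad \load(v)=\sum_{P\ni v}w_P\quad\text{for all } v\in U.
\end{equation}

\begin{proposition}\label{prop:menger}
If a flow $f$ has acyclic support, then the support contains at least $|f|$ internally disjoint $s$--$t$ paths.
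\end{proposition}

\begin{proof}
If $X\subseteq U$ meets all $s$--$t$ paths of the support, then~\eqref{eq:decomposition} gives $|f|\le\sum_{v\in X}\load(v)\le|X|$. The claim follows from Menger's theorem.
\end{proof}

\subsection{Preliminaries on fixed points}\label{sec:fixed}

Brouwer's theorem says that a continuous map of a nonempty compact convex subset of $\R^n$ into itself has a fixed point.
We need the following well-known consequence.

\begin{proposition}[Hartman and Stampacchia~\cite{hartman}]\label{prop:vi}
Let $K\subseteq\R^n$ be nonempty, compact and convex, and let $F\colon K\to\R^n$ be continuous.
Then there is $x\in K$ such that $\langle F(x),y\rangle\le\langle F(x),x\rangle$ for all $y\in K$.
\end{proposition}

\begin{proof}
Map each $x\in K$ to the point of $K$ nearest to $x+F(x)$.
This map is continuous, so it has a fixed point $x$.
As $x$ is the nearest point of the convex set $K$ to $x+F(x)$, we have $\langle F(x),y-x\rangle\le0$ for all $y\in K$.
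\end{proof}

\section{Interval labelings}\label{sec:labelings}

In this section we define the labelings that play the role of dual solutions.
Lemma~\ref{lem:equilibrium} provides a labeling together with a complementary flow, and Lemma~\ref{lem:depth} relates this labeling to $\nu_L$.

\begin{definition}[Selector]
A {\em selector} is a continuous real function $p$, defined on the pairs $(a,b)\in\R^2$ with $a\le b$, such that $a\le p(a,b)\le b$.
\end{definition}

For the rest of the section we fix a network $G$, an arbitrary selector $p$, and real numbers $\alpha<\beta$.

\begin{definition}[Labeling]
A {\em labeling} assigns to each vertex $v$ a nonempty interval $I_v=[a_v,b_v]\subseteq[\alpha,\beta]$, with $I_s=\{\alpha\}$ and $I_t=\{\beta\}$.
The {\em anchor} of $v$ is the point $p_v=p(a_v,b_v)$ of $I_v$.
The {\em excess} of an arc $uv$ is
\[
g(uv)=\min\{\,p_v-p_u-1,\ a_v-b_u\,\}.
\]
\end{definition}

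Thus $g(uv)\le0$ means that at least one of the inequalities $p_v\le p_u+1$ and $a_v\le b_u$ holds. On the other hand, $g(uv)\ge0$ means that
\begin{equation}\label{eq:tight}
p_v\ge p_u+1\qquad\text{and}\qquad a_v\ge b_u.
\end{equation}

\begin{lemma}[Equilibrium]\label{lem:equilibrium}
There are a labeling and a flow $f$ such that
\begin{enumerate}
\item[\rm(E1)] $g(e)\le0$ for every arc $e$,
\item[\rm(E2)] $g(e)=0$ for every arc $e$ with $f(e)>0$,
\item[\rm(E3)] $\load(v)=1$ for every vertex $v$ with $a_v<b_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{(a,b)\colon\alpha\le a\le b\le\beta\}$ and $K=T^U\times[0,2]^E$.
A point of $K$ consists of a labeling and a function $h\colon E\to[0,2]$.
For $v\in U$, let $\inn(v)$ and $\out(v)$ be the sums of $h$ over the arcs entering and leaving $v$, and put
\[
\omega(v)=\min\{\inn(v),\,1,\,\out(v)\}.
\]
We define a map $F$ on $K$. Its two coordinates at $v\in U$ are $(1-\inn(v),\ \out(v)-1)$, and its coordinate at $e\in E$ is $g(e)$.
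The map is continuous because $p$ is continuous.
We take the labeling and the function $h$ given by Proposition~\ref{prop:vi}.
Since $K$ is a product, the inequality of the proposition holds in each factor separately.

In the factor of an arc $e$, it says that $h(e)$ maximizes $g(e)\cdot y$ over $y\in[0,2]$. Hence
\begin{equation}\label{eq:arc}
g(e)>0\ \Rightarrow\ h(e)=2,\qquad\qquad h(e)>0\ \Rightarrow\ g(e)\ge0.
\end{equation}
In the factor of an inner vertex $v$, it says that $(a_v,b_v)$ maximizes $a(1-\inn(v))+b(\out(v)-1)$ over $(a,b)\in T$.
Equivalently, $(a_v,b_v)$ minimizes
\[
(a-\alpha)\cdot\inn(v)+(b-a)\cdot 1+(\beta-b)\cdot\out(v).
\]
The triple $(a-\alpha,\,b-a,\,\beta-b)$ ranges over all nonnegative triples with sum $\beta-\alpha$.
So at a minimum, an entry of the triple can be positive only if its coefficient is the smallest of the three. This gives
\begin{equation}\label{eq:vertex}
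\begin{aligned}
a_v>\alpha\ &\Rightarrow\ \inn(v)=\omega(v),\\
a_v<b_v\ &\Rightarrow\ \omega(v)=1,\\
b_v<\beta\ &\Rightarrow\ \out(v)=\omega(v).
\end{aligned}
\end{equation}

We first verify (E1).
Suppose that $g(uv)>0$. Then $h(uv)=2$ by~\eqref{eq:arc}, and $\alpha\le b_u<a_v\le\beta$.
There is no arc $st$, so $u$ or $v$ is inner.
If $v$ is inner, then~\eqref{eq:vertex} gives $\inn(v)\le1$.
If $u$ is inner, then it gives $\out(u)\le1$.
Both contradict $h(uv)=2$.
Hence (E1) holds. By~\eqref{eq:arc}, every arc with $h>0$ now has excess zero, and so it satisfies~\eqref{eq:tight}.

The function $h$ need not be a flow, because~\eqref{eq:vertex} leaves $\inn(v)$ free when $a_v=\alpha$ and $\out(v)$ free when $b_v=\beta$.
To repair this we show that
\begin{equation}\label{eq:inner}
\text{if } u,v\in U \text{ and } h(uv)>0, \text{ then } a_v>\alpha \text{ and } b_u<\beta.
\end{equation}
Suppose that $a_v=\alpha$. Then $b_u=\alpha$ by~\eqref{eq:tight}, and so $p_u=\alpha$.
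No arc with $h>0$ enters $u$, since its tail would have anchor at most $\alpha-1$.
Thus $\omega(u)=0$. As $b_u<\beta$, we get $\out(u)=0$ from~\eqref{eq:vertex}, contrary to $h(uv)>0$.
Similarly, suppose that $b_u=\beta$. Then $a_v=p_v=\beta$, no arc with $h>0$ leaves $v$, and $\omega(v)=0$. As $a_v>\alpha$, we get $\inn(v)=0$, again a contradiction.
This proves~\eqref{eq:inner}.

Now we define $f$.
We put $f(sv)=\omega(v)$ for each arc $sv$ with $a_v=\alpha$, and $f(vt)=\omega(v)$ for each arc $vt$ with $b_v=\beta$. On all other arcs we put $f=h$.

Let $v$ be an inner vertex.
If $a_v>\alpha$, then no arc entering $v$ was changed, and the inflow of $f$ at $v$ is $\omega(v)$ by~\eqref{eq:vertex}.
If $a_v=\alpha$, then by~\eqref{eq:inner} the only arc entering $v$ that can have $h>0$ is $sv$.
If this arc exists, then $f(sv)=\omega(v)\le\inn(v)=h(sv)$. If it does not exist, then $\omega(v)=\inn(v)=0$.
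In every case the inflow of $f$ at $v$ is $\omega(v)$.
The same argument, with $b_v$ and the arc $vt$, shows that the outflow is $\omega(v)$ and that $f(vt)\le h(vt)$.

So $f$ is a flow with $\load(v)=\omega(v)$ and $f\le h$.
Property (E2) follows from $f\le h$, and (E3) is the middle line of~\eqref{eq:vertex}.
\end{proof}

\begin{lemma}[Depth]\label{lem:depth}
Let $\beta-\alpha<L+1$ and take the labeling from Lemma~\ref{lem:equilibrium}.
Then for every real $x$, the set
\[
Z_x=\{v\in V\colon a_v<x\le b_v\}
\]
consists of at most $\nu_L(G)$ vertices, all of them inner.
\end{lemma}

\begin{proof}
By (E2), each arc of the support of $f$ satisfies~\eqref{eq:tight}.
The anchor grows by at least one along each such arc.
Therefore the support is acyclic, and each of its $s$--$t$ paths has length at most $\beta-\alpha<L+1$.
So {\it all} these paths are $L$-paths, and Proposition~\ref{prop:menger} gives $|f|\le\nu_L(G)$.

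Along a path $v_0,v_1,\dots$ of the support,~\eqref{eq:tight} also gives $a_{v_0}\le b_{v_0}\le a_{v_1}\le b_{v_1}\le\cdots$.
Hence the half-open intervals $(a_{v_i},b_{v_i}]$ are pairwise disjoint, and the path has at most one vertex in $Z_x$.
Every $v\in Z_x$ has $a_v<b_v$, so it is inner, and its load is $1$ by (E3).
Using~\eqref{eq:decomposition} we conclude that
\[
|Z_x|=\sum_{v\in Z_x}\load(v)=\sum_P w_P\,|V(P)\cap Z_x|\le|f|\le\nu_L(G).
\]
\end{proof}

\section{From labelings to length-bounded cuts}\label{sec:cuts}

In this section we choose the selector. We then show that the sets $Z_3,Z_6,Z_9,\dots$ together form an $L$-cut.

\paragraph{Blocks and levels}
We partition the real line into the {\it blocks} $B_j=[3j,3j+3)$, where $j$ is an integer.
The {\it center} of $B_j$ is $c_j=3j+\frac32$.
Given a labeling, the {\it level} of a vertex $v$ is $\lev(v)=\lfloor p_v\rfloor$.
A vertex with anchor in $B_j$ has level $3j$, $3j+1$ or $3j+2$.

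\subsection{Block Lemmas}

We want an interval that stays inside one block to be anchored at the center of the block whenever it contains the center.

\begin{lemma}[Anchors]\label{lem:anchor}
There is a selector $p$ such that $p(a,b)=c_j$ whenever $c_j\in[a,b]\subseteq B_j$.
\end{lemma}

\begin{proof}
Let $\psi\colon\R\to\R$ be the continuous function that, for every $j$, equals $c_j$ on $[c_j-1,c_j+1]$ and is linear on $[c_j+1,c_{j+1}-1]$. Put
\[
p(a,b)=\min\Bigl\{b,\ \max\Bigl\{a,\ \psi\Bigl(\frac{a+b}{2}\Bigr)\Bigr\}\Bigr\}.
\]
This function is continuous and its value lies in $[a,b]$.
If $c_j\in[a,b]\subseteq B_j$, then $(a+b)/2$ is within $3/4$ of $c_j$. So $\psi$ takes the value $c_j$ there, and $p(a,b)=c_j$.
\end{proof}

With this selector, an arc can skip a level only if the interval of one of its ends meets two blocks.

\begin{lemma}[Levels]\label{lem:level}
Take the selector from Lemma~\ref{lem:anchor} and any labeling.
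Let $uv$ be an arc with $g(uv)\le0$, and suppose that each of $I_u$ and $I_v$ is contained in a block.
Then $\lev(v)\le\lev(u)+1$.
\end{lemma}

\begin{proof}
Suppose that $\lev(v)\ge\lev(u)+2$.
Then $p_v>p_u+1$, so $g(uv)\le0$ forces $a_v\le b_u$.
We also have $a_u\le p_u<p_v\le b_v$.
Hence $I_u$ and $I_v$ intersect. It follows that they lie in the same block $B_j$, and that their union is an interval containing $[p_u,p_v]$.

The block has only three levels, so $\lev(u)=3j$ and $\lev(v)=3j+2$.
Thus $p_u<c_j<p_v$, and $c_j$ belongs to $I_u$ or to $I_v$ (see Figure~\ref{fig:block}).
By Lemma~\ref{lem:anchor} we get $p_u=c_j$ or $p_v=c_j$, a contradiction.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=2.6cm,y=1cm]
  \draw (0,0) -- (3,0);
  \foreach \x in {0,1,2,3} \draw (\x,-0.1) -- (\x,0.1);
  \node[below] at (0,-0.1) {$3j$};
  \node[below] at (1,-0.1) {$3j+1$};
  \node[below] at (2,-0.1) {$3j+2$};
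  \node[below] at (3,-0.1) {$3j+3$};
  \draw[dashed] (1.5,-0.1) -- (1.5,1.4);
  \node[below] at (1.5,-0.15) {$c_j$};
  \draw[very thick] (0.3,0.5) -- (1.8,0.5);
  \node[left] at (0.3,0.5) {$I_u$};
  \fill (0.7,0.5) circle (2pt) node[above] {$p_u$};
  \draw[very thick] (1.7,1) -- (2.8,1);
  \node[right] at (2.8,1) {$I_v$};
  \fill (2.3,1) circle (2pt) node[above] {$p_v$};
\end{tikzpicture}
\caption{The situation excluded in Lemma~\ref{lem:level}. The interval $I_u$ contains the center, so its anchor would have to be $c_j$.}
\label{fig:block}
\end{figure}

\subsection{Proofs of Theorems}

We now combine Lemmas~\ref{lem:equilibrium}--\ref{lem:level}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:prelim}, we may assume that $G$ is a network.
We apply Lemma~\ref{lem:equilibrium} with the selector from Lemma~\ref{lem:anchor} and with $\alpha=\frac12$ and $\beta=L+1$.
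Put $m=\lfloor (L+1)/3\rfloor$ and
\[
Z=Z_3\cup Z_6\cup\dots\cup Z_{3m}.
\]
Since $\beta-\alpha<L+1$, Lemma~\ref{lem:depth} shows that $Z$ is a set of at most $m\cdot\nu_L(G)$ inner vertices.

Suppose that an interval $I_v$ is not contained in a block. Then $a_v<3j\le b_v$ for some integer $j$.
As $I_v\subseteq[\frac12,L+1]$, we have $1\le j\le m$, and so $v\in Z$.
Therefore, by (E1), Lemma~\ref{lem:level} applies to every arc of $G-Z$, and the level grows by at most one along each of these arcs.
We have $\lev(s)=0$ and $\lev(t)=L+1$.
Hence every $s$--$t$ path in $G-Z$ has length at least $L+1$, which means that $Z$ is an $L$-cut.
\end{proof}

The edge version follows by passing to the line graph.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:edge}]
We build a graph $H$ on the vertex set $E\cup\{s',t'\}$, with a new source $s'$ and a new sink $t'$.
If $G$ is undirected, we join two members of $E$ when they share an end, and we join $s'$ to the edges at $s$ and $t'$ to the edges at $t$.
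If $G$ is directed, we put an arc from $e$ to $e'$ when the head of $e$ is the tail of $e'$. We also put arcs from $s'$ to the arcs leaving $s$, and from the arcs entering $t$ to $t'$.

The edges of an $L$-path of $G$ are the inner vertices of an $(L+1)$-path of $H$.
Conversely, the inner vertices of an $(L+1)$-path of $H$ are at most $L$ edges of $G$. They form a connected subgraph containing $s$ and $t$ in the undirected case, and an $s$--$t$ walk in the directed case. So they contain an $L$-path of $G$.
It follows that $\tau'_L(G)=\tau_{L+1}(H)$ and $\nu'_L(G)=\nu_{L+1}(H)$.
There is no edge from $s'$ to $t'$, so Theorem~\ref{thm:main} applies to $H$ and $L+1$ and gives the inequality.
\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

In this section we describe graphs for which both inequalities are equalities.
They are chains of $2m-1$ gadgets, and each gadget can be crossed by one fast track or by one of several slow tracks.
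A short path has to take the fast track in a majority of the gadgets, so any two short paths meet.
Chains of parallel short and long paths are a familiar device for length-bounded cuts; see the series-parallel instances of Baier et al.~\cite{baier} and the reduction of Dvořák and Knop~\cite{dvorak}.

It is enough to treat $k=1$.
Indeed, take $k$ copies of a graph and identify all their sources and all their sinks.
Every $s$--$t$ path then stays within one copy, so each of $\nu_L$, $\tau_L$, $\nu'_L$ and $\tau'_L$ is multiplied by $k$.

\subsection{Vertex cuts}

Let $m=\lfloor (L+1)/3\rfloor$ and $n=2m-1$.
Since $L-m\ge n$, we can choose positive integers $\ell_1,\dots,\ell_n$ with sum $L-m$.

\begin{definition}[Chain]
The $i$-th {\em gadget} consists of $m+1$ disjoint paths, called tracks: one {\em fast} track with $\ell_i$ vertices and $m$ {\em slow} tracks with $\ell_i+1$ vertices each.
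The {\em chain} consists of $s$, $t$ and the $n$ gadgets.
For $i<n$, the last vertex of every track of gadget $i$ is adjacent to the first vertex of every track of gadget $i+1$.
The source is adjacent to the first vertices of the tracks of gadget $1$, and the sink is adjacent to the last vertices of the tracks of gadget $n$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $G$ be the chain.
Each gadget separates the part of $G$ before it from the part after it, and the only way across is along a whole track.
So an $s$--$t$ path contains a whole track of each gadget.
If it contains exactly $q$ whole fast tracks, then it has at least $(L-m)+(n-q)$ inner vertices.
An $L$-path has at most $L-1$ inner vertices, which gives $q\ge m$.
As $2m>n$, any two $L$-paths share a fast track. Thus $\nu_L(G)\le1$.

Now delete at most $m-1$ inner vertices.
Each gadget keeps an intact slow track, and at most $m-1$ fast tracks are damaged.
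We take the fast track where it is intact and an intact slow track elsewhere.
This gives an $s$--$t$ path with at most $(L-m)+(m-1)=L-1$ inner vertices.
Hence $\nu_L(G)=1$ and $\tau_L(G)\ge m$, and Theorem~\ref{thm:main} gives $\tau_L(G)=m$.
\end{proof}

\subsection{Edge cuts}

Let now $m=\lfloor (L+2)/3\rfloor$ and $n=2m-1$.
Since $L+1-m\ge n$, we can choose positive integers $\ell_1,\dots,\ell_n$ with sum $L+1-m$.

\begin{proof}[Proof of the equality in Theorem~\ref{thm:edge}]
Take vertices $s=z_0,z_1,\dots,z_n=t$.
Join $z_{i-1}$ to $z_i$ by one fast track with $\ell_i$ edges and by $m$ slow tracks with $\ell_i+1$ edges each, using new inner vertices for every track.
In the resulting graph $G$, an $s$--$t$ path with $q$ fast tracks has length $(L+1-m)+(n-q)$.
So it is an $L$-path exactly when $q\ge m$.
Any two $L$-paths therefore share a fast track, and $\nu'_L(G)=1$.

After a deletion of at most $m-1$ edges, at least $m$ fast tracks are intact, and so is a slow track between each $z_{i-1}$ and $z_i$.
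Hence $\tau'_L(G)\ge m$, and the inequality of Theorem~\ref{thm:edge} gives $\tau'_L(G)=m$.
\end{proof}

Both arguments remain valid if all edges are oriented from the source towards the sink. So the bounds are also tight for acyclic directed graphs.

\section{Conclusions}

Our proof shows that the paths and the cut exist, but it obtains them from a fixed point, and we do not know how to compute this point efficiently.
It would be interesting to find, in polynomial time, some number $k$ of internally disjoint $L$-paths together with an $L$-cut of size at most $k\lfloor (L+1)/3\rfloor$.
Another question is the best bound on $\tau_L/\nu_M$ for $M>L$, which would link Theorem~\ref{thm:main} to the results of~\cite{galil,pyber}.
Lemma~\ref{lem:equilibrium} holds for every selector and every range $[\alpha,\beta]$, so it may be of use there as well.

\end{document}
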